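\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Cb}{\mathbb C^\infty_b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Ill-posedness of smooth path-dependent rough differential\\ equations outside the Brownian regime}
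\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a scalar, uniformly elliptic path-dependent coefficient, with all horizontal and vertical derivatives bounded and Lipschitz, whose rough differential equation is ill-posed for fractional Brownian motion of every Hurst index $H\ne1/2$. On every time interval the equation has a continuum of solutions, and it has no solution adapted to the noise. Uniqueness fails in the same way for every H\"older rough signal with exponents on one side of $1/2$. We also prove a well-posedness theorem, which determines the boundary for mixed noise: all smooth equations driven by $W+B^H$ have a unique adapted solution if and only if $H=1/2$ or $H\ge3/4$.
\end{abstract}

\tableofcontents

\section{Introduction}

Rough path theory \cite{Lyons,FH} solves the equation $dY=V(Y)\,dX$ for signals $X$ that are far from being semimartingales. If $V$ is smooth with bounded derivatives, the solution is unique and is a continuous, non-anticipative function of the rough path. It\^o's theory is general in another direction. It requires $X$ to be a semimartingale, but it gives a unique adapted solution of
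\begin{equation}\label{eq:main}
dY(t)=\sigma(t,Y_t)\,dX(t),\qquad Y_t=Y(t\wedge\cdot),
\end{equation}
for any non-anticipative coefficient that is Lipschitz in the supremum norm \cite[Ch.~V]{Protter}. The basic question about path-dependent rough differential equations is whether general noise and general memory can be allowed at the same time.

Uniqueness is known for Fr\'echet smooth coefficients \cite{Bailleul}, for discrete delays \cite{NNT}, for one-dimensional reflection \cite{DGHT} and for a class of Volterra memories \cite{AC26}. Kwossek, Neuenkirch and Pr\"omel \cite{KNP} prove it under Lipschitz conditions imposed directly on spaces of controlled paths. Aida \cite{Aida} proves existence for equations with path-dependent terms of bounded variation.

Ananova \cite{Ananova} proposed to measure the regularity of $\sigma$ by its horizontal and vertical derivatives \cite{Dupire,CF}, assumed Lipschitz in the supremum norm. This hypothesis is close to It\^o's and makes no reference to the signal. She proved existence for $p$-rough paths with $2\le p<1+\sqrt2$, and Gao and Li \cite{GL} recently reached $p<3$. Both proofs use Schauder's theorem. They leave open whether the solution is unique, and also whether, for a random signal, it can be chosen adapted to the noise.

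We show that both questions have a negative answer, and we identify the fractional noises that are exceptions. Our main result (Theorem \ref{thm:ill}) provides one scalar coefficient $\sigma$, with $1/2\le\sigma\le2$ and with derivatives of all orders bounded and Lipschitz, that has the following properties.
\begin{itemize}
\item Suppose that the oscillation of $X$ on each interval of length $h$ lies between $ch^\theta$ and $Ch^\alpha$, where $0<\alpha\le\theta<1$ and $1/2\notin[\alpha,\theta]$. Then \eqref{eq:main} has a continuum of solutions on every time interval, from every initial history.
\item If $X$ is a fractional Brownian motion $B^H$ with $H\ne1/2$, this holds almost surely. Moreover, no process adapted to $X$ solves \eqref{eq:main} on any interval.
\end{itemize}
This includes the Young regime, with $H$ arbitrarily close to $1$. In the other direction, Theorem \ref{thm:well} proves well-posedness under a logarithmic relaxation of the quasimartingale property. The two theorems together classify all finite sums of independent fractional Brownian motions (Corollary \ref{cor:class}). In particular, if $W$ is a Brownian motion independent of $B^H$, then all smooth equations have a unique adapted solution
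\[
\text{for } X=B^H \iff H=\tfrac12,\qquad\qquad
\text{for } X=W+B^H \iff H=\tfrac12\ \text{ or }\ H\ge\tfrac34 .
\]
By Cheridito's theorem \cite{Cheridito}, $W+B^H$ is a semimartingale exactly when $H=1/2$ or $H>3/4$. In this family, then, well-posedness extends past semimartingales by exactly one value of $H$.

Earlier counterexamples rely on an irregular ingredient in the equation. Davie \cite{Davie} uses vector fields with too few derivatives. The examples of Tsirelson \cite{Tsirelson}, Barlow \cite{Barlow}, and Hess-Childs and Rowan \cite{HR} have non-Lipschitz coefficients. The closest result is Gassiat's \cite{Gassiat}: a reflected equation in the plane, driven by $B^H$ with $H<1/2$, has infinitely many solutions starting at a boundary point where the noise coefficient vanishes.

The proof starts from the known fact that a path whose variation exponent differs from $2$ allows arbitrage; see Rogers \cite{Rogers} for fractional Brownian motion and Vovk \cite{Vovk} for a pathwise version. The main step converts such a trading strategy into a smooth functional that moves from $0$ to $1$ along the signal, although its horizontal derivative vanishes and any prescribed number of its vertical derivatives are small on the whole path space. A sum of these functionals makes the solution follow an expanding recursion modulo $1$ along times decreasing to any dyadic point. The use of such a recursion to rule out adapted solutions is Tsirelson's idea \cite{Tsirelson}.

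\paragraph{Outline} Section \ref{sec:prelim} describes the signals, the coefficients and the notion of solution. Section \ref{sec:func} constructs the functionals just described (Proposition \ref{prop:switch}). Section \ref{sec:rde} states and proves the results on equation \eqref{eq:main}. The Gaussian estimates are in the Appendix.

\section{Rough signals and rough equations}\label{sec:prelim}

All paths are real valued and defined on $[0,1]$ or a subinterval. We write $X_{s,t}=X(t)-X(s)$ and $\osc(X;s,t)=\sup_{u,v\in[s,t]}|X_{u,v}|$. The $p$-variation norm on $[s,t]$ of a path or a two-parameter function is $\|\cdot\|_{p,[s,t]}$. A \emph{control} is a continuous superadditive function $\omega(s,t)\ge0$ that vanishes on the diagonal. A \emph{dyadic interval} has the form $[i2^{-n},(i+1)2^{-n}]\subset[0,1]$.

\subsection{Classes of signals}

\begin{definition}
For $0<\alpha\le\theta<1$ and $M\ge1$, let $\mathcal R_M(\alpha,\theta)$ be the set of paths such that
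\[
M^{-1}(t-s)^\theta\le\osc(X;s,t)\le M(t-s)^\alpha,\qquad 0\le s<t\le1 .
\]
For $0<\gamma<1/10$, let $\mathcal Q_M(\gamma)$ be the set of paths such that $\osc(X;s,t)\le M(t-s)^{1/2-\gamma}$ and, for each $h=2^{-n}$, there is a number $\rho_h\ge M^{-1}h^{3/2-5\gamma}$ with
\begin{equation}\label{eq:Q}
\Big|\sum_{a\le l<b}\big(X_{(l-1)h,lh}\,X_{lh,(l+1)h}-\rho_h\big)\Big|\le Mh^{1-\gamma}(b-a)^{1/2},\qquad1\le a<b\le1/h .
\end{equation}
The unions over $M$ are denoted by $\mathcal R(\alpha,\theta)$ and $\mathcal Q(\gamma)$.
\end{definition}

The lower bound in the definition of $\mathcal R$ is the H\"older roughness of Hairer and Pillai \cite{HP}. Paths in $\mathcal Q$ have nearly Brownian regularity, but their consecutive increments are slightly correlated.

For a square-integrable process $X$ adapted to a filtration $(\F_t)$, and for $h=2^{-n}$, put
\begin{equation}\label{eq:Gamma}
\Gamma(h)=\sum_{0\le l<1/h}\E\Big[\,\big|\E[X_{lh,(l+1)h}\mid\F_{lh}]\big|+X_{lh,(l+1)h}^2\Big].
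\end{equation}
A \emph{fractional sum} is a process $X=\sum_{i=1}^d\nu_iB^{H_i}$, where the $B^{H_i}$ are independent fractional Brownian motions, $0<H_1<\dots<H_d<1$ and $\nu_i\ne0$. We always equip it with its own completed natural filtration. The condition that decides well-posedness will be
\begin{equation}\label{eq:B}
H_1=\tfrac12\qquad\text{and}\qquad H_i\ge\tfrac34\quad\text{for all }i\ge2. \tag{B}
\end{equation}

\begin{proposition}\label{prop:gauss}
Let $X$ be a fractional sum.
\begin{enumerate}
\item[(a)] There is $c>0$ such that $\Var(X(t)\mid\F_s)\ge c(t-s)^{2H_1}$ for $s<t$.
\item[(b)] If $0<\alpha<H_1<\theta<1$, then $X\in\mathcal R(\alpha,\theta)$ almost surely.
\item[(c)] If $H_1=1/2$, $H_2<3/4$ and $0<5\gamma\le3/2-2H_2$, then $X\in\mathcal Q(\gamma)$ almost surely.
\item[(d)] If \eqref{eq:B} holds, then $\Gamma(h)\le C\sqrt{\log(1/h)}$ for $h\le1/2$.
\end{enumerate}
\end{proposition}
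The proof is in the Appendix.

\subsection{Coefficients and solutions}

A functional $F(t,y)$ of a time $t$ and a c\`adl\`ag path $y$ is \emph{non-anticipative} if $F(t,y)=F(t,y_t)$. Its vertical and horizontal derivatives are
\[
\nabla F(t,y)=\frac{d}{de}F(t,y_t+e1_{[t,1]})\Big|_{e=0},\qquad
\mathcal DF(t,y)=\lim_{h\downarrow0}\frac{F(t+h,y_t)-F(t,y_t)}h .
\]
We write $F\in\Cb$ if $F$ and all its iterated derivatives, taken in any order, exist, are bounded, and are Lipschitz for the distance
\[
d_\infty\big((t,y),(t',y')\big)=|t-t'|+\|y_t-y'_{t'}\|_\infty .
\]
Such coefficients satisfy the assumptions of \cite{Ananova,GL}.

A scalar path has the canonical geometric lift $(X_{s,t}^j/j!)_{j\ge1}$. Following Davie \cite{Davie}, we define solutions by their local expansion. Put $\sigma^{[1]}=\sigma$ and $\sigma^{[j+1]}=\sigma\nabla\sigma^{[j]}$.

\begin{definition}\label{def:sol}
Let $\sigma\in\Cb$, and let $X$ be continuous with finite $p$-variation. A continuous path $Y$ on $[0,t_1]$ \emph{solves \eqref{eq:main} on $[t_0,t_1]$} if there are a control $\omega$ and an exponent $\zeta>1$ such that
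\[
R_{s,t}:=Y_{s,t}-\sum_{j=1}^{\lfloor p\rfloor}\sigma^{[j]}(s,Y)\frac{X_{s,t}^j}{j!}
\quad\text{satisfies}\quad|R_{s,t}|\le\omega(s,t)^\zeta,\qquad t_0\le s\le t\le t_1 .
\]
The restriction of $Y$ to $[0,t_0]$ is its \emph{history}.
\end{definition}

The definition does not depend on $p$, because terms with $j>p$ can be absorbed in the remainder. For $p<2$ it gives Young solutions. For $2\le p<3$ and histories of finite $p$-variation, it gives the controlled solutions $(Y,\sigma(\cdot,Y))$ of \cite{Ananova,GL} with $\mathbb X_{s,t}=X_{s,t}^2/2$. Indeed, in both cases the increment of the integral differs from the sum above by at most a control raised to a power greater than one.

We use two standard estimates \cite{Young,FH}. The first is the sewing lemma. Suppose that $|R_{s,t}-R_{s,u}-R_{u,t}|\le w(s,t)^\zeta$, with $w$ superadditive and $\zeta>1$, and that the sums of $R$ along partitions tend to zero with the mesh. Then $|R_{s,t}|\le C_\zeta w(s,t)^\zeta$. The second is Young's inequality for sums. If $g$ and $S$ have H\"older seminorms $[g]_\alpha$ and $[S]_\beta$ on a finite grid in $[0,1]$, and $\alpha+\beta>1$, then
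\[
\Big|\sum_lg(t_l)S_{t_l,t_{l+1}}\Big|\le C_{\alpha,\beta}\big(\|g\|_\infty+[g]_\alpha\big)[S]_\beta .
\]

\section{Non-anticipative functionals of rough signals}\label{sec:func}

\subsection{Trading rules}

The coefficient of an equation sees the solution and not the signal. We therefore need strategies that still work after the signal has been distorted.

\begin{definition}
A continuous path $Y$ is a \emph{distortion} of $X$ on an interval $J$ if there is $Y':J\to[1/2,2]$ such that, for $u<v$ in $J$ and $o=\osc(X;u,v)$,
\begin{equation}\label{eq:dist}
o/2\le\osc(Y;u,v)\le2o,\qquad|Y'_{u,v}|\le o,\qquad|Y_{u,v}-Y'(u)X_{u,v}|\le o^2 .
\end{equation}
Let $\K$ be a set of paths. An \emph{$h$-observation of $\K$ on $J$} is a function $z:J\to\R$ such that $\sup_J|z-Y|\le h$ for some distortion $Y$ of some $X\in\K$.
\end{definition}

Let $J=[s,s+\eps]$ be dyadic, let $m\ge1$ be an integer, and put $h=\eps^m$ and $t_l=s+lh$. A \emph{rule of depth $m$} on $J$ is a family of Borel functions $a_l(z_0,\dots,z_l)$, $0\le l<\eps/h$, called weights. Applied to a function $z$, with $z_l=z(t_l)$, the rule produces the signed measures $\mu_t$ given by
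\[
\mu_t(\psi)=\sum_{t_l\le t}a_l(z_0,\dots,z_l)\,\psi(z_l).
\]
We write $\mu=\mu_{s+\eps}$ for the final measure. By inserting zero weights we may regard a rule as having any greater depth. In particular, rules can be added.

\begin{definition}\label{def:P}
A set $\K$ has property $(P_j)$ if there are constants $C$ and $m$ such that every dyadic interval $J=[s,s+\eps]$ with $\eps\le1/C$ carries a rule of depth $m$ satisfying
\[
\sup_t|\mu_t(\psi)|\le C\|\psi\|_{C^{j+1}},\qquad
|\mu(\psi)-\psi^{(j)}(z(s))|\le C\eps\|\psi\|_{C^{j+1}}
\]
for all $\psi\in C_b^\infty(\R)$ and all $\eps^m$-observations $z$ of $\K$ on $J$. We call $\K$ \emph{exploitable} if it has property $(P_1)$.
\end{definition}

If $a_l$ is the quantity of an asset sold at time $t_l$, then $\mu(\psi)$ is the cash received when the price is $\psi(z)$. Thus $(P_1)$ describes an arbitrage with bounded positions and a polynomial number of trades.

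\begin{proposition}\label{prop:expl}
The following sets are exploitable:
\begin{enumerate}
\item[(a)] $\mathcal R_M(\alpha,\theta)$ with $\theta<1/2$;
\item[(b)] $\mathcal R_M(\alpha,\theta)$ with $\alpha>1/2$;
\item[(c)] the singleton $\{X\}$, for any $X\in\mathcal R(\alpha,\theta)$;
\item[(d)] $\mathcal Q_M(\gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (d) put $\alpha=1/2-\gamma$. Fix an integer $q\ge1/\alpha$, and put $\tau=\eps^q$, $h=\eps^m$ and $N=\tau/h$. The depth $m>q$ is chosen below, independently of $\eps$, and $\eps$ is small. Every $h$-observation satisfies $|z_l-z_0|\le C\eps$ for $l\le N$, and $|z_{l+1}-z_l|\le Ch^\alpha$.

\emph{Reduction.} Given Borel functions $v_l(z_0,\dots,z_l)$, put
\[
G_n(\psi)=\sum_{l<n}v_l\big(\psi(z_{l+1})-\psi(z_l)\big),\qquad n\le N .
\]
It suffices to choose them so that, for each $h$-observation, $|v_l|\le C$ and there are numbers $0=A_0\le\dots\le A_N$ with
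\begin{equation}\label{eq:gain}
A_{n+1}-A_n\le C\eps,\qquad A_N\ge2,\qquad|G_n(\psi)-A_n\psi'(z_0)|\le C\eps(1+A_n)
\end{equation}
whenever $|\psi'|,|\psi''|\le1$. Indeed, let $n^*$ be the first $n$ with $G_n(\mathrm{id})\ge1$, or $N$ if there is none. Taking $\psi=\mathrm{id}$ in \eqref{eq:gain} gives $A_{n^*}=1+O(\eps)$. Set $v_l=0$ for $l=-1$ and for $l\ge n^*$, and use the weights $a_l=v_{l-1}-v_l$. Summation by parts gives $\mu_{t_n}(\psi)=G_{n\wedge n^*}(\psi)-v_n\psi(z_n)$, and $(P_1)$ follows.

\emph{Crossings.} In cases (a)--(c), let $r$ be a large fixed power of $\eps$, and take $m$ so large that $h^\alpha\le r^2$. Put $l_0=0$, and let $l_{i+1}$ be the first $l\in(l_i,N]$ with $|z_l-z_{l_i}|\ge r$. The increments $d_i=z_{l_{i+1}}-z_{l_i}$ satisfy $r\le|d_i|\le2r$. During each crossing, and after the last one, the oscillation of $X$ is at most $Cr$. By roughness each of these periods has length at most $Cr^{1/\theta}$. Hence there are at least $c\tau r^{-1/\theta}-1$ crossings.

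Let $\hat z_l=z_{l_i}$, where $l_i$ is the last crossing index not exceeding $l$, and let $S_n=\frac12\sum_{l_{i+1}\le n}d_i^2$. Joining the integrals that belong to the same crossing, we get
\[
Q_n:=\sum_{l<n}\int_{z_l}^{z_{l+1}}(x-\hat z_l)\psi'(x)\,dx=S_n\big(\psi'(z_0)+O(\eps)\big)+O(r^2).
\]

(a) Take $v_l=z_0-\hat z_l$ and $A_n=S_n$. Then
\[
G_n(\psi)=Q_n-\int_{z_0}^{z_n}(x-z_0)\psi'(x)\,dx=Q_n+O(\eps^2).
\]
Also $A_N\ge c\tau r^{2-1/\theta}-1$. Since $\theta<1/2$, this exceeds $2$ when $r$ is a large enough power of $\eps$.

(b) Take $v_l=(z_l-\hat z_l)/r$ and $A_n=S_n/r$. Increase $m$ so that $h^{2\alpha-1}\le r^2$. Then
\[
rG_n(\psi)=Q_n-\sum_{l<n}\int_{z_l}^{z_{l+1}}(x-z_l)\psi'(x)\,dx=Q_n+O(r^2).
\]
Now $A_N\ge c\tau r^{1-1/\theta}-1$, which exceeds $2$ for suitable $r$ because $\theta<1$.

(c) Define the $l_i$ and $d_i$ from $X$ instead of $z$, so that they are known in advance. Take $v_l=\operatorname{sign}d_i$ for $l_i\le l<l_{i+1}$, and $v_l=0$ after the last crossing. By \eqref{eq:dist}, the increment $z_{l_{i+1}}-z_{l_i}$ has the sign of $d_i$ and modulus between $r/4$ and $Cr$. With $A_n=\sum_{l_{i+1}\le n}|z_{l_{i+1}}-z_{l_i}|$ we get $G_n(\psi)=A_n(\psi'(z_0)+O(\eps))+O(r)$. As in (b), $A_N\ge2$.

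(d) Take $v_0=0$ and $v_l=h^{4\gamma-1/2}(z_l-z_{l-1})$, which is $O(h^{3\gamma})$. Let $Y$ be the observed distortion. Put $\pi_l=X_{t_{l-1},t_l}X_{t_l,t_{l+1}}$ and $g=\psi'(Y)(Y')^2$. By \eqref{eq:dist}, $g$ has bounded $\alpha$-H\"older norm, and
\[
(z_l-z_{l-1})\big(\psi(z_{l+1})-\psi(z_l)\big)=g(t_l)\pi_l+O(h^{3\alpha}).
\]
These errors add up to $O(h^{1/2-3\gamma})$. By \eqref{eq:Q}, the sum of $\pi_l-\rho_h$ over a time span $u\ge h$ has modulus at most $Mh^{1/2-3\gamma}u^{1/2+2\gamma}$. Since $\alpha+1/2+2\gamma>1$, Young's inequality gives $\sum_{1\le l<n}g(t_l)(\pi_l-\rho_h)=O(h^{1/2-3\gamma})$. Hence
\[
G_n(\psi)=A_n\big(\psi'(z_0)+O(\eps)\big)+O(h^\gamma),\qquad
A_n:=h^{4\gamma-1/2}\rho_h\sum_{1\le l<n}Y'(t_l)^2 .
\]
The case $b=a+1$ of \eqref{eq:Q} gives $\rho_h\le Ch^{1-2\gamma}$, so the increments of $A$ are $O(h^{1/2})$. The lower bound on $\rho_h$ gives $A_N\ge c\tau h^{-\gamma}$. Thus \eqref{eq:gain} holds once $h^\gamma\le\eps\tau$.
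\end{proof}

The next lemma is the reason why additional vertical derivatives do not restore uniqueness.

\begin{lemma}[Substitution]\label{lem:subst}
An exploitable set has property $(P_j)$ for every $j\ge0$.
\end{lemma}

\begin{proof}
The single weight $a_0=1$ gives $(P_0)$. Assume $(P_j)$ with depth $m'$. Let $(a_l)$ be the rule on $J$ given by $(P_1)$, with depth $m$ and $h=\eps^m$. Testing with $\psi=1$ shows that $|a_l|\le C$ on observations. Let $\mu^l$ be the rule given by $(P_j)$ on $[t_l,t_l+h]$. The weight $a_l$ is known at time $t_l$, so $\sum_la_l\mu^l$ is a rule of depth $mm'$ on $J$.

On $\eps^{mm'}$-observations, its first $n$ completed blocks contribute
\[
\sum_{l<n}a_l\mu^l(\psi)=\sum_{l<n}a_l\psi^{(j)}(z_l)+O\big(nh\|\psi\|_{C^{j+1}}\big),\qquad nh\le\eps .
\]
An unfinished block contributes $O(\|\psi\|_{C^{j+1}})$. Applying $(P_1)$ to $\psi^{(j)}$ gives $(P_{j+1})$.
\end{proof}

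\subsection{From rules to smooth functionals}

An \emph{elementary functional} on $[s,s+\eps]$ has the form
\[
U(t,y)=\sum_{t_l<t}\phi_l(y(t),y),
\]
with finitely many sampling times $t_0<t_1<\cdots$ in $[s,s+\eps)$. The function $\phi_l(w,y)$ depends only on $w$ and $y(t_0),\dots,y(t_l)$, is smooth in $w$, and vanishes for $w$ in a neighbourhood of $y(t_l)$. We also require that, for every $k$,
\[
\langle U\rangle_k:=\sum_l\sum_{j=0}^k\Big(\sup|\partial_w^j\phi_l|+\Lip(\partial_w^j\phi_l)\Big)<\infty ,
\]
where the Lipschitz constant refers to the norm $|w|+\|y\|_\infty$. The \emph{slice} of $U$ at $(t,y)$ is the function $U^{t,y}(w)=\sum_{t_l<t}\phi_l(w,y)$.

A vertical perturbation at time $t$ does not change the slice. Therefore
\[
\nabla^jU(t,y)=\partial_w^jU^{t,y}(y(t))=\sum_{l}\partial_w^j\phi_l(y_t(1),y_t).
\]
The last sum runs over all $l$, since the terms with $t_l\ge t$ vanish. It depends on $(t,y)$ only through the path $y_t$. Consequently
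\begin{equation}\label{eq:E1}
\mathcal D\nabla^jU=0,\qquad|\nabla^jU(t,y)-\nabla^jU(t',y')|\le2\langle U\rangle_j\|y_t-y'_{t'}\|_\infty .
\end{equation}
For $u<v$, expand $\phi_l(\cdot,y)$ at $y(t_l)$ if $u\le t_l<v$, and at $y(u)$ if $t_l<u$. This gives
\begin{equation}\label{eq:E2}
\big|U(v,y)-U^{u,y}(y(v))\big|+\Big|U^{u,y}(y(v))-\sum_{j<k}\nabla^jU(u,y)\frac{y_{u,v}^j}{j!}\Big|\le\langle U\rangle_k\osc(y;u,v)^k .
\end{equation}

\begin{proposition}[Switches]\label{prop:switch}
Let $\K_1,\dots,\K_k$ be exploitable. There is an integer $m$ such that every dyadic interval $J=[s,s+\eps]$ with $\eps\le2^{-m}$ carries an elementary functional $U$ with the following properties:
\begin{enumerate}
\item[(a)] $\langle U\rangle_k\le\eps^{-m}$;
\item[(b)] $|U|\le2$ and $|\nabla^jU|\le\eps$ for $1\le j\le k$, at every stopped path;
\item[(c)] $|U(t,y)-1|\le\eps$ if $t\ge s+\eps$ and $y$ is a distortion on $J$ of a path in $\K_1\cup\dots\cup\K_k$.
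\end{enumerate}
\end{proposition}

\begin{proof}
Constants may depend on $k$ and on the sets $\K_i$. It is enough to obtain (b) and (c) with error $C\eps$ for small $\eps$. We can then use the initial subinterval of length $\eps^2$ and enlarge $m$.

\emph{Step 1: a rule that gains mass while its low Fourier modes stay small.}
Put $e_j(x)=e^{\mathrm ijx}$ and $|\mu|_*=\max_{1\le j\le k}|\mu(e_j)|$. The operator
\[
\mathcal L=\prod_{j=1}^k(1+j^{-2}\partial_x^2)
\]
fixes the constants and annihilates $e_1,\dots,e_k$. Fix $i\le k$. By Lemma \ref{lem:subst}, a linear combination of rules approximates $\psi\mapsto\mathcal L\psi(z_0)$. So each dyadic interval of length $\eps^2$ carries a rule such that, on sufficiently accurate observations of $\K_i$,
\[
|\mu_t(1)|+|\mu_t|_*\le C,\qquad|\mu(1)-1|+|\mu|_*\le C\eps^2 .
\]
Run these rules on the $1/\eps$ consecutive subintervals of $J$ of length $\eps^2$, and multiply all weights by $2\eps$. This gives a rule $\mu^i$ on $J$. We may take its depth $m'$ independent of $i$ and $\eps$. Put $h=\eps^{m'}$. On $h$-observations of $\K_i$,
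\begin{equation}\label{eq:mui}
|\mu^i_t|_*\le C_0\eps,\qquad\mu_t^i(1)\ge-C_0\eps,\qquad\mu^i(1)\ge3/2 .
\end{equation}

As soon as a weight would violate one of the first two inequalities, replace it and all later weights by zero. Nothing changes on observations of $\K_i$, and the first two inequalities now hold for every input $z$. Add the $k$ modified rules. Each weight of the sum is $O(\eps)$, because its modulus equals that of a jump of $t\mapsto\mu_t(e_1)$.

Finally, as soon as a weight of the sum would make the total mass exceed $1$, replace it and all later weights by zero. For every input, the resulting rule satisfies
\begin{equation}\label{eq:all}
|a_l|\le C\eps,\qquad|\mu_t|_*\le C\eps,\qquad|\mu_t(1)|\le1 .
\end{equation}
On an $h$-observation of any $\K_i$, the sum has final mass at least $3/2-kC_0\eps>1$ before this last modification. So it is stopped, and
\begin{equation}\label{eq:good}
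\mu(1)=1+O(\eps).
\end{equation}

\emph{Step 2: smoothing.}
Let $\kappa$ be the multiple of $(1-\cos x)^k$ with mean one over a period. It is a trigonometric polynomial of degree $k$ that vanishes to order $2k$ on $2\pi\Z$. Let $\chi_h$ be a smooth periodic cutoff, equal to $0$ within distance $2h$ of $2\pi\Z$ and to $1$ beyond distance $3h$, with $|\chi_h^{(j)}|\le C_jh^{-j}$. Since $2k\ge k+1$, the function $\kappa_h=\kappa\chi_h$ satisfies
\[
\|\kappa_h-\kappa\|_{C^k}\le Ch,\qquad\|\kappa_h\|_{C^{k+1}}\le C .
\]
Let the $\eta_l$ be independent and uniform on $[-h,h]$. Define
\[
\phi_l(w,y)=\E\big[a_l(z_0,\dots,z_l)\,\kappa_h(z_l-w)\big],\qquad z_l=y(t_l)+\eta_l .
\]
This vanishes for $|w-y(t_l)|\le h$. There are at most $1/h$ sampling times. Hence changing $y$ by $\delta$ in the supremum norm changes the density of the vector $(z_l)$ by at most $\delta/h^2$ in $L^1$. The weights are bounded, so every $\partial_w^j\phi_l$ is bounded and Lipschitz. We obtain an elementary functional $U$ with $\langle U\rangle_k\le Ch^{-3}$, which proves (a).

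The slice of $U$ is $U^{t,y}(w)=\E\,\mu_{t-}(\kappa_h(\cdot-w))$. Replacing $\kappa_h$ by $\kappa$ changes it by $O(\eps)$ in $C^k$, since $h\sum_l|a_l|\le C\eps$. Expanding $\kappa$ in Fourier series and using \eqref{eq:all}, we find
\[
\big\|U^{t,y}-\E\,\mu_{t-}(1)\big\|_{C^k}\le C\eps .
\]
This proves (b). In the situation of (c), every realization of $(z_l)$ is the restriction of an $h$-observation, so \eqref{eq:good} applies.
\end{proof}

\section{Path-dependent equations driven by rough signals}\label{sec:rde}

\subsection{The setting and the results}

We say that \eqref{eq:main} \emph{branches everywhere} along $X$ if, for all $0\le t_0<t_1\le1$ and every continuous history on $[0,t_0]$, it has a continuum of solutions on $[t_0,t_1]$ with that history.

\begin{theorem}[Ill-posedness]\label{thm:ill}
There is a coefficient $\sigma\in\Cb$, with $1/2\le\sigma\le2$ and $\mathcal D\nabla^j\sigma=0$ for all $j\ge0$, that has the following properties.
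\begin{enumerate}
\item[(i)] Equation \eqref{eq:main} branches everywhere along every $X\in\mathcal R(\alpha,\theta)$, for all $0<\alpha\le\theta<1$ with $1/2\notin[\alpha,\theta]$.
\item[(ii)] Let $X$ be a fractional sum that does not satisfy \eqref{eq:B}, for example $B^H$ with $H\ne1/2$. Almost surely, \eqref{eq:main} branches everywhere along $X$. If $Y$ is any continuous process adapted to $X$, then almost surely there is no interval $[t_0,t_1]$, $t_0<t_1$, on which $Y$ solves \eqref{eq:main}.
\end{enumerate}
Given any one path in any class $\mathcal R(\alpha,\theta)$, we can choose $\sigma$ so that \eqref{eq:main} also branches everywhere along that path.
\end{theorem}

For the positive result, let $X^n(t)=n\int_{t-1/n}^tX(u\vee0)\,du$. Let $Y^n$ be the solution of \eqref{eq:main} driven by the $C^1$ path $X^n$, with $Y^n(0)=y_0$. By Picard iteration, these Wong--Zakai approximations are well defined and adapted.

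\begin{theorem}[Well-posedness]\label{thm:well}
Let $X$ be a square-integrable process, adapted to a complete filtration, whose paths are $\alpha$-H\"older for some $\alpha>\sqrt2-1$. Assume that the quantity \eqref{eq:Gamma} satisfies
\[
\liminf_{n\to\infty}\Gamma(2^{-n})/n=0 .
\]
Then for every $\sigma\in\Cb$ and $y_0\in\R$, equation \eqref{eq:main} has an adapted solution on $[0,1]$ starting at $y_0$, unique up to indistinguishability. The processes $Y^n$ converge to it uniformly in probability.
\end{theorem}

\begin{corollary}[Classification]\label{cor:class}
For a fractional sum $X$, each of the following statements is equivalent to \eqref{eq:B}:
\begin{enumerate}
\item[(a)] for all $\sigma\in\Cb$ and $y_0$, there is an adapted solution;
\item[(b)] for all $\sigma\in\Cb$ and $y_0$, there is exactly one adapted solution;
\item[(c)] for all $\sigma\in\Cb$ and $y_0$, some subsequence of $(Y^n)$ converges uniformly in probability.
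\end{enumerate}
\end{corollary}

\begin{remark}
Theorem \ref{thm:ill}(ii) shows that the solutions in \cite{Ananova,GL} cannot in general be selected as a Borel non-anticipative function of the signal. The last sentence of the theorem applies to almost every Brownian path. So even for Brownian motion, there is no null set outside which all smooth path-dependent equations have unique solutions.
\end{remark}

\subsection{Proof of the main result}

Let $\K_1,\K_2,\dots$ be exploitable sets of H\"older continuous paths, and let $\K$ be their union. We construct $\sigma$ from this sequence, and specify the sets at the end.

\paragraph{The coefficient.}
Let $m(k)$ be the integer given by Proposition \ref{prop:switch} for $\K_1,\dots,\K_k$. For large $n$, let $k_n$ be the largest $k\le n$ with $m(k)\le\sqrt n$. Then $k_n\to\infty$. Let $\DD_n$ be the set of odd multiples of $2^{-n}$ in $(0,1)$. For $s\in\DD_n$, let $U_s$ be the switch on $[s,s+2^{-4n}]$ with $k=k_n$. In particular,
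\[
\langle U_s\rangle_{k_n}\le2^{4n^{3/2}} .
\]
Put
\[
\delta_n=2^{-n^2},\qquad\beta_{n+1}=n^4\delta_n,\qquad
L_k=\sum_{n\ge n_0}\sum_{s\in\DD_n}\beta_n\langle U_s\rangle_k .
\]
Each $L_k$ is finite, because $k_n\ge k$ for all but finitely many $n$. Fix $n_0$ so large that $L_2\le1/100$, and let $\DD=\bigcup_{n\ge n_0}\DD_n$. For $c\in[-1,1]^{\DD}$, define
\[
\Phi^c(t,y)=\sum_{n\ge n_0}\sum_{s\in\DD_n}\beta_nc_sU_s(t,y).
\]
Its slices are defined term by term. It satisfies \eqref{eq:E1} and \eqref{eq:E2} with $L_k$ in place of $\langle U\rangle_k$. We now let $c$ depend on the path:
\begin{equation}\label{eq:sigma}
c_s(y)=\sin\frac{2\pi y(s)}{\delta_n}\quad(s\in\DD_n),\qquad
\Phi(t,y)=\Phi^{c(y)}(t,y),\qquad\sigma=\frac1{1-\nabla\Phi}.
\end{equation}

\begin{lemma}
The functional $\Phi$ is non-anticipative and continuous. Moreover $\sigma\in\Cb$, $1/2\le\sigma\le2$, and $\mathcal D\nabla^j\sigma=0$ for all $j$.
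\end{lemma}

\begin{proof}
We have $U_s(t,\cdot)=0$ for $t\le s$. For $t>s$, a vertical perturbation at $t$ does not change $c_s(y)$. Hence
\[
\nabla^j\Phi(t,y)=\sum_{n\ge n_0}\sum_{s\in\DD_n}\beta_nc_s(y_t)\nabla^jU_s(t,y),\qquad j\ge0 .
\]
The series converges uniformly, is bounded by $L_j$, and depends only on the path $y_t$. So it is continuous and its horizontal derivative vanishes. Its Lipschitz constant is at most
\[
2L_j+\sum_{n\ge n_0}2^n\,\frac{2\pi\beta_n}{\delta_n}\max_{s\in\DD_n}\sup|\nabla^jU_s| .
\]
Here $\beta_n/\delta_n\le n^44^n$. If $1\le j\le k_n$, Proposition \ref{prop:switch}(b) bounds the $n$th term by $2\pi n^42^{-n}$. Thus $\nabla^j\Phi$ is Lipschitz for every $j\ge1$. Since $|\nabla\Phi|\le1/100$, the assertions about $\sigma$ follow from the chain rule.
\end{proof}

This argument gives no Lipschitz bound for $\Phi$ itself. Yet $\Phi$ is the functional that governs the equation, through the following version of the Doss--Sussmann transformation \cite{Doss,Sussmann}.

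\begin{lemma}\label{lem:conj}
Let $X$ be continuous with finite $p$-variation. A continuous path $Y$ solves \eqref{eq:main} on $[t_0,t_1]$ if and only if $Z=Y-\Phi(\cdot,Y)-X$ is constant on $[t_0,t_1]$.

Moreover, if $c\in[-1,1]^\DD$ and $Y-\Phi^c(\cdot,Y)-X$ is constant on an interval, then $Y$ is a distortion of $X$ on that interval.
\end{lemma}

\begin{proof}
We begin with the last assertion. By \eqref{eq:E1}, the oscillation of $\Phi^c(\cdot,Y)$ on any subinterval is at most $2L_2$ times that of $Y$. This gives the first condition in \eqref{eq:dist}. Put $Y'=1/(1-\nabla\Phi^c(\cdot,Y))$. The other two conditions follow from \eqref{eq:E1} with $j=1$ and \eqref{eq:E2} with $k=2$, because $L_2\le1/100$.

Now fix $u<v$ in $[t_0,t_1]$, and let $k=\lfloor p\rfloor+1$. Let $f$ be the identity minus the slice of $\Phi^{c(Y)}$ at $(u,Y)$, and put
\[
g(x)=f^{-1}\big(f(Y(u))+x\big).
\]
The maps $f$ and $g$ are bi-Lipschitz, and their derivatives of each order are bounded independently of $u$. The number $1/f'(w)$ is the value of $\sigma(u,\cdot)$ at the path $Y_u$ with its endpoint moved to $w$. Since $g'=1/f'(g)$, we have $g^{(j)}(0)=\sigma^{[j]}(u,Y)$. By \eqref{eq:E2} and Taylor's formula, respectively,
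\[
Y(v)=g\big(X_{u,v}+Z_{u,v}+O(\osc(Y;u,v)^k)\big),\qquad
Y(v)=g(X_{u,v})+R_{u,v}+O(|X_{u,v}|^k).
\]
So each of $|Z_{u,v}|$ and $|R_{u,v}|$ is at most twice the other plus $C(\osc(X;u,v)+\osc(Y;u,v))^k$.

If $Y$ is a solution, it has finite $p$-variation on $[t_0,t_1]$. Then $|Z_{u,v}|$ is bounded by a control raised to a power greater than one, so $Z$ is constant. Conversely, if $Z$ is constant, then $Y$ is a distortion of $X$ and $|R_{u,v}|\le C\osc(X;u,v)^k$.
\end{proof}

\paragraph{Existence.}
Fix a continuous history $\xi$ on $[0,t_0]$. Let $\mathcal C$ be the set of $c\in[-1,1]^\DD$ such that $c_s=c_s(\xi)$ for $s\le t_0$. It is convex, and compact in the product topology.

For $c\in\mathcal C$, the map $y\mapsto\Phi^c(\cdot,y)$ has Lipschitz constant at most $1/50$ in the supremum norm. By the contraction principle, $\xi$ has a unique continuous extension $Y^c$ such that $Y^c-\Phi^c(\cdot,Y^c)-X$ is constant on $[t_0,1]$. The series defining $\Phi^c$ converges uniformly, so $c\mapsto Y^c$ is continuous. By Lemma \ref{lem:conj},
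\begin{equation}\label{eq:fix}
c=c(Y^c)\quad\Longrightarrow\quad Y^c\text{ solves \eqref{eq:main} on }[t_0,1].
\end{equation}
Such a $c$ exists by the Schauder--Tychonoff theorem.

\paragraph{The recursion at a dyadic time.}
Let $t_0<t_1$ with $t_0$ a dyadic rational, and put $s_n=t_0+2^{-n}$. Then $s_n\in\DD_n$ for large $n$. Let $F(w)$ be the sum of those terms $\beta_nc_s(\xi)\phi_l(w,\xi)$ of $\Phi$ whose sampling time is at most $t_0$. Put
\[
f=\mathrm{id}-F,\qquad g(x)=f^{-1}\big(f(\xi(t_0))+x\big),\qquad\lambda=g'(0),\qquad
\Xi_n=\frac{g(X_{t_0,s_n})}{\delta_n}.
\]
The function $g$ depends only on the history $\xi$. It satisfies $1/2\le g'\le3/2$ and $|g''|\le1$.

\begin{lemma}\label{lem:rec}
Let $X\in\K$. There is $n_1=n_1(X,t_0,t_1)$ with the following property. If $Y$ has history $\xi$, $c\in\mathcal C$, and $Y-\Phi^c(\cdot,Y)-X$ is constant on $[t_0,t_1]$, then
\begin{equation}\label{eq:rec}
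\Big|\frac{Y(s_n)}{\delta_n}-\Xi_n-\lambda n^4c_{s_{n+1}}\Big|\le n^{-20},\qquad n\ge n_1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $t_0$ is dyadic, only finitely many switches $U_s$ with $s\le t_0$ have sampling times after $t_0$. For large $n$, none of these times lies in $(t_0,s_n)$. The switches with $s\le t_0$ therefore contribute exactly $F(Y(t))$ to $\Phi^c(t,Y)$, for $t\in[t_0,s_n]$.

For large $n$, the interval $(t_0,s_n)$ contains $2^{j-1}$ points of $\DD_{n+j}$ for each $j\ge1$, and no other points of $\DD$. The point with $j=1$ is $s_{n+1}$. By Lemma \ref{lem:conj}, $Y$ is a distortion of $X$, and $X\in\K_i$ for some $i$. As soon as $k_{n+1}\ge i$, Proposition \ref{prop:switch}(c) gives $U_{s_{n+1}}(s_n,Y)=1+O(2^{-4n})$. The points with $j\ge2$ contribute at most $\sum_{j\ge2}2^j\beta_{n+j}\le Cn^44^{-n}\delta_n$. Hence
\[
Y(s_n)=g\Big(X_{t_0,s_n}+n^4\delta_n\big(c_{s_{n+1}}+O(4^{-n})\big)\Big).
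\]
If $X$ is $\alpha$-H\"older, then $g'=\lambda+O(2^{-\alpha n})$ between this argument and $X_{t_0,s_n}$. So the left side of \eqref{eq:rec} is $O(n^42^{-\alpha n})$, uniformly in $\xi$, $c$ and $Y$.
\end{proof}

\begin{proposition}[Branching]\label{prop:branch}
Equation \eqref{eq:main} branches everywhere along every $X\in\K$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:conj}, solutions can be concatenated. After extending the history by a solution, we may therefore assume that $t_0$ is dyadic. Fix a large $N\ge n_1$ with $s_N<t_1$, and a number $u\in[-1,1]$. Define a map $\mathcal M$ on $\mathcal C$ by $\mathcal M(c)_{s_N}=u$,
\[
\mathcal M(c)_{s_{n+1}}=c_{s_{n+1}}+\frac1{\lambda n^4}\Big(\lfloor\Xi_n\rfloor+\frac{\arcsin c_{s_n}}{2\pi}-\frac{Y^c(s_n)}{\delta_n}\Big),\qquad n\ge N,
\]
and $\mathcal M(c)_s=c_s(Y^c)$ for all other $s$. The numbers $\Xi_n$ and $\lambda$ do not depend on $c$, so $\mathcal M$ is continuous. By \eqref{eq:rec}, $|\mathcal M(c)_{s_{n+1}}|\le3/(\lambda n^4)\le1$. Thus $\mathcal M$ maps $\mathcal C$ into itself and has a fixed point $c$.

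At the fixed point, the expression in parentheses vanishes for every $n\ge N$. This implies $c_{s_n}(Y^c)=c_{s_n}$ for $n\ge N$. Hence $c=c(Y^c)$, and $Y^c$ is a solution by \eqref{eq:fix}. It satisfies $\sin(2\pi Y^c(s_N)/\delta_N)=u$, so different values of $u$ give different solutions on $[t_0,t_1]$.
\end{proof}

\begin{proposition}[No adapted solution]\label{prop:noad}
Let $X$ be a centred Gaussian process with paths in $\K$ almost surely, and let $(\F_t)$ be its completed natural filtration. Assume that $\Var(X(t)\mid\F_s)\ge c(t-s)^2$ for some $c>0$ and all $s<t$. If $Y$ is continuous and adapted, then almost surely $Y$ solves \eqref{eq:main} on no interval.
\end{proposition}

\begin{proof}
Suppose not. Then there are dyadic times $0<t_0<t_1$ such that $Y$ solves the equation on $[t_0,t_1]$ with positive probability. We regard $Y$ as a Borel function of $X$. Define $g$, $\lambda$ and $\Xi_n$ from the history $Y_{t_0}$, and put
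\[
\Theta_n=Y(s_n)/\delta_n,\qquad\Psi_n=\Xi_n+\lambda n^4\sin(2\pi\Theta_{n+1}).
\]
By Lemmas \ref{lem:conj} and \ref{lem:rec}, for a large deterministic $n_1$ the event
\[
E=\big\{|\Theta_n-\Psi_n|\le n^{-20}\text{ and }|X_{t_0,s_n}|\le n^{-20}\text{ for all }n\ge n_1\big\}
\]
has positive probability. We show that the recursion amplifies arbitrarily small shifts of the noise, and that this forces $\PP(E)=0$. Constants below are deterministic, and $\|x\|$ denotes the distance from $x$ to $\Z$.

\emph{Step 1: the phases are spread out.}
Given $\F_{s_{n+1}}$, the variable $X_{t_0,s_n}$ has a Gaussian density $\varphi$ with deterministic standard deviation $\varsigma_n\ge c2^{-n}$. The function $g$ and the difference $\Psi_n-\Xi_n$ are $\F_{s_{n+1}}$-measurable. The conditional density of $\Psi_n$ modulo $1$ is thus of the form $\sum_j\varphi(x_j)\delta_n/g'(x_j)$, where the $x_j$ are at least $\delta_n/2$ apart. Since $\varphi$ is unimodal, this is at most $4+4\delta_n\sup\varphi$, which is at most $5$ for large $n$.

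We will combine this with the bound
\begin{equation}\label{eq:cos}
\mathrm{Leb}\{x\in[0,1]:\|b\cos2\pi x\|\le\rho\}\le C\sqrt\rho,\qquad|b|\ge1,\quad0<\rho\le1 .
\end{equation}
To prove it, discard the set where $|\sin2\pi x|\le\sqrt\rho$. On the rest, the map $x\mapsto b\cos2\pi x$ is at most two-to-one and has derivative of modulus at least $|b|\sqrt\rho$. The set $\{y\in[-|b|,|b|]:\|y\|\le\rho\}$ has measure at most $C|b|\rho$, and \eqref{eq:cos} follows.

\emph{Step 2: a small shift.}
For large $N$, put
\[
G_N=\frac{X(s_N)-\E[X(s_N)\mid\F_{s_{N+1}}]}{\varsigma_N},\qquad
\ell_N(t)=\frac{\delta_N}{2\varsigma_N}\E[X(t)G_N].
\]
The function $\ell_N$ vanishes on $[0,s_{N+1}]$, and satisfies $\ell_N(s_N)=\delta_N/2$ and $\|\ell_N\|_\infty\le C2^N\delta_N$. Its Cameron--Martin norm is $\delta_N/(2\varsigma_N)$, which tends to zero. So the law of $X+\ell_N$ is equivalent to that of $X$ and converges to it in total variation.

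A tilde will denote evaluation at $X+\ell_N$. For each fixed Borel function $V$ of $X$, we have
\begin{equation}\label{eq:lusin}
\tilde V\to V\quad\text{in probability as }N\to\infty .
\end{equation}
This is clear for continuous $V$. The general case follows from Lusin's theorem and the convergence in total variation.

Because $Y$ is adapted, so is $\tilde Y$, and $\tilde Y=Y$ on $[0,s_{N+1}]$ almost surely. In particular, $g$, $\lambda$ and $\Theta_{N+1}$ are not changed by the shift. Define
\[
D_N=\lambda/2,\qquad D_n=\lambda n^4\big(\sin2\pi\tilde\Theta_{n+1}-\sin2\pi\Theta_{n+1}\big),\quad n<N .
\]
Each $D_n$ is $\F_{s_{n+1}}$-measurable. On $E$ we have $\tilde\Xi_N-\Xi_N=\lambda/2+O(N^{-20})$. For $n<N$ we have $|\tilde\Xi_n-\Xi_n|\le C2^N\delta_N/\delta_{N-1}\le C2^{-N}$. Therefore, on $E\cap\tilde E$ and for $n_1\le n\le N$,
\[
\Theta_n=\Psi_n+O(n^{-20}),\qquad\tilde\Theta_n=\Psi_n+D_n+O(n^{-20}).
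\]
Substituting these in the definition of $D_{n-1}$ gives, on the same event,
\begin{equation}\label{eq:D}
D_{n-1}=b_n\cos(2\pi\Psi_n+\pi D_n)+O(n^{-16}),\qquad b_n=2\lambda(n-1)^4\sin(\pi D_n).
\end{equation}

\emph{Step 3: the separation persists.}
If $n$ is large and $\|D_n\|\ge n^{-4}$, then $|b_n|\ge1$. Condition on $\F_{s_{n+1}}$, and apply Step 1 to the main term of \eqref{eq:D} with $\rho=2(n-1)^{-4}$. We obtain
\[
\PP\big(E\cap\tilde E,\ \|D_n\|\ge n^{-4},\ \|D_{n-1}\|<(n-1)^{-4}\big)\le Cn^{-2}.
\]
Since $\|D_N\|\ge1/4$, summing these bounds gives
\[
\PP\big(E\cap\tilde E,\ \|D_n\|<n^{-4}\big)\le C/n
\]
for all large $n$ and all $N>n$. Keep $n$ fixed and let $N\to\infty$. By \eqref{eq:lusin}, $D_n\to0$ and $1_{\tilde E}\to1_E$ in probability. Hence $\PP(E)\le C/n$ for all large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ill}]
Let the sequence $(\K_i)$ list the sets $\mathcal R_M(\alpha,\theta)$ with $1/2\notin[\alpha,\theta]$ and the sets $\mathcal Q_M(\gamma)$, for integer $M$ and rational $\alpha,\theta,\gamma$. If an additional path is prescribed, include it as a singleton. These sets are exploitable by Proposition \ref{prop:expl}. Define $\sigma$ by \eqref{eq:sigma}.

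The class $\mathcal R(\alpha,\theta)$ grows when $\alpha$ decreases or $\theta$ increases. So every path in (i) belongs to $\K$, and Proposition \ref{prop:branch} proves (i).

If a fractional sum violates \eqref{eq:B}, then either $H_1\ne1/2$, or $H_1=1/2$ and $H_2<3/4$. In both cases its paths lie in $\K$ almost surely, by Proposition \ref{prop:gauss}(b) or (c). Proposition \ref{prop:gauss}(a) gives the variance bound. Propositions \ref{prop:branch} and \ref{prop:noad} now prove (ii).
\end{proof}

\begin{remark}
Increasing $n_0$ makes $\sigma-1$ and any finite number of its derivatives as small as we wish, together with their Lipschitz constants. The ill-posed equation is thus an arbitrarily small smooth perturbation of $dY=dX$.
\end{remark}

\subsection{Proof of well-posedness}

Now $\sigma$ is an arbitrary element of $\Cb$. We may assume $\alpha<1/2$. Put $p=1/\alpha\in(2,3)$ and $\zeta_0=2\alpha+\alpha^2>1$.

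We use the first-order estimate of Ananova and Cont \cite[Lemma 2.2]{AC17}, in the $p$-variation form of \cite[Section 3.2]{Ananova}. If $w=\|Y\|_{p,[s,t]}$, then
\begin{equation}\label{eq:AC}
|\sigma(t,Y)-\sigma(s,Y)-\nabla\sigma(s,Y)Y_{s,t}|\le C_\sigma\big(t-s+\min(w,w^{1+\alpha})\big).
\end{equation}
We recall why the constant is uniform in $Y$. For $w\ge1$ the bound follows from the Lipschitz property. For $0<w<1$, replace $Y$ on $[s,t]$ by a polygonal interpolation with at most $N$ pieces, at distance $O(N^{-\alpha}w)$ and of length at most $N^{1-\alpha}w$. Then apply the chain rule and take $N=\lceil1/w\rceil$.

\begin{lemma}\label{lem:apriori}
If $[X]_\alpha\le M$, then every solution on $[0,1]$ satisfies
\[
|Y_{s,t}|\le C(t-s)^\alpha,\qquad|R_{s,t}|\le C(t-s)^{\zeta_0},
\]
where $C$ depends only on $\sigma$, $\alpha$ and $M$.
\end{lemma}

\begin{proof}
With the coefficients evaluated along $Y$,
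\[
R_{s,t}-R_{s,u}-R_{u,t}=\big(\sigma_{s,u}-\sigma^{[2]}(s)X_{s,u}\big)X_{u,t}+\tfrac12\sigma^{[2]}_{s,u}X_{u,t}^2 .
\]
Suppose that $|R_{s,t}|\le r(s,t)$, where $r$ is a superadditive function raised to a power greater than one. Then $\|Y\|_{p,[s,t]}\le C(t-s)^\alpha+r(s,t)$, and \eqref{eq:AC} gives
\begin{equation}\label{eq:dR}
|R_{s,t}-R_{s,u}-R_{u,t}|\le C\big((t-s)^{\zeta_0}+(t-s)^\alpha r(s,t)\big).
\end{equation}
First take $r=\omega^\zeta$ from Definition \ref{def:sol}. Since $\alpha+\zeta\ge\zeta_0$, the sewing lemma shows that $r(s,t):=\|R\|_{1/\zeta_0,[s,t]}$ is finite. Apply \eqref{eq:dR} and the sewing lemma again with this $r$. The result is
\[
r(s,t)\le C\big((t-s)^{\zeta_0}+(t-s)^\alpha r(s,t)\big).
\]
On short intervals the last term can be absorbed, which proves both bounds there. For longer intervals, subdivide to bound $Y_{s,t}$, and then bound $R_{s,t}$ directly from its definition.
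\end{proof}

The comparison of two solutions below is a stochastic Gronwall argument, in the spirit of \cite{RS}. It rests on a pathwise maximal inequality of the type studied in \cite{ABPST}.

\begin{proof}[Proof of Theorem \ref{thm:well}]
Fix $M$, and let $\Omega_M=\{[X]_\alpha\le M\}$. On $\Omega_M$ we have $[X^n]_\alpha\le M$ and $\|X^n-X\|_\infty\le Mn^{-\alpha}$. Let $h=1/N$ be a negative power of $2$, small in terms of $M$, and put $\eta=h^{(\zeta_0-1)/2}$. Let each of $Y$ and $\bar Y$ be either an adapted solution starting at $y_0$, or an approximation $Y^n$ with $n^{-\alpha}\le h^2$. Put
\[
x_l=X_{lh,(l+1)h},\qquad a_l=\sigma(lh,Y)-\sigma(lh,\bar Y),\qquad
b_l=\tfrac12\big(\sigma^{[2]}(lh,Y)-\sigma^{[2]}(lh,\bar Y)\big),
\]
\[
Z_j=\sum_{l<j}\big(a_lx_l+b_l(x_l^2\wedge1)\big),\qquad m_j=\eta^2+\max_{l\le j}Z_l^2 .
\]
On $\Omega_M$, Lemma \ref{lem:apriori} gives $|Y(jh)-\bar Y(jh)-Z_j|\le Ch^{\zeta_0-1}\le\eta$. The oscillations between grid points are $O(h^\alpha)$. So on $\Omega_M$,
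\begin{equation}\label{eq:ab}
\|Y_{jh}-\bar Y_{jh}\|_\infty\le3\sqrt{m_j},\qquad|a_j|+|b_j|\le K\sqrt{m_j},
\end{equation}
where $K$ depends only on $\sigma$. Stop $Z$ and $m$ at the first index at which the second inequality fails. This is a stopping time, and the stopping has no effect on $\Omega_M$.

Put $V_j=\log m_j+(\eta^2+Z_j^2)/m_j$. Then
\[
V_{j+1}-V_j\le(Z_{j+1}^2-Z_j^2)/m_j .
\]
This is an equality if $m_{j+1}=m_j$. Otherwise $m_{j+1}=\eta^2+Z_{j+1}^2$, and it follows from $\log x\le x-1$. By \eqref{eq:ab}, the right side is at most $u_jx_j+Cx_j^2$, where $u_j$ is $\F_{jh}$-measurable and $|u_j|\le2K$. Summing over $j$ and taking expectations, we find
\[
\E\log(m_N/\eta^2)\le1+C\Gamma(h).
\]
The logarithm is non-negative. Markov's inequality and \eqref{eq:ab} give
\[
\PP\big(\|Y-\bar Y\|_\infty>3\sqrt\eta\big)\le\PP(\Omega_M^c)+\frac{1+C\Gamma(h)}{\log(1/\eta)} .
\]
By assumption, the last term tends to zero along a sequence $h\to0$. Since $M$ is arbitrary, $(Y^n)$ is Cauchy in probability for the uniform norm, and every adapted solution equals its limit. The limit is adapted. Passing to the limit in Lemma \ref{lem:apriori} along an almost surely convergent subsequence shows that it is a solution.
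\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
If \eqref{eq:B} holds, Proposition \ref{prop:gauss}(b), (d) and Theorem \ref{thm:well} give (a), (b) and (c). If it fails, take $\sigma$ from Theorem \ref{thm:ill}. Then (a) and (b) fail. By Lemma \ref{lem:conj}, $Y^n-\Phi(\cdot,Y^n)-X^n$ is constant in time. Since $\Phi$ is continuous, the limit in probability of any subsequence of $(Y^n)$ would be an adapted solution. So (c) fails as well.
\end{proof}

\section*{Appendix: Proof of Proposition \ref{prop:gauss}}

(a) Conditioning in addition on the past of $B^{H_1}$ and on all the other summands can only decrease the variance. Use the Mandelbrot--Van Ness representation of $B^{H_1}$. The part of $B^{H_1}(t)$ that is independent of the underlying white noise before time $s$ is a non-zero multiple of $\int_s^t(t-u)^{H_1-1/2}\,dW(u)$. Its variance is $c(t-s)^{2H_1}$.

\medskip
(b) The upper bound is Kolmogorov's criterion. For the lower bound, split a dyadic interval of length $\eps$ into $K$ equal parts. By (a) and successive conditioning, the probability that all $K$ increments have modulus at most $\eps^\theta$ is at most $C_K\eps^{K(\theta-H_1)}$. Fix $K$ with $K(\theta-H_1)\ge2$. By the Borel--Cantelli lemma, almost surely every sufficiently short dyadic interval, of length $\eps$, has oscillation at least $\eps^\theta$. Every interval contains a dyadic interval of at least a quarter of its length, and (b) follows.

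\medskip
(c) Put $x_l=X_{lh,(l+1)h}$ and
\[
\rho_h=\E[x_{l-1}x_l]=\sum_{i\ge2}\nu_i^2(2^{2H_i-1}-1)h^{2H_i}\ge ch^{3/2-5\gamma}.
\]
All the $H_i$ are at least $1/2$, so the covariance matrix $\Sigma$ of $(x_l)$ has non-negative entries. Its row sums are $\E[x_lX_{0,1}]\le Ch$. Hence its operator norm is at most $Ch$.

A quadratic form in $(x_l)$ with symmetric matrix $Q$ has variance $2\operatorname{tr}((Q\Sigma)^2)\le2\|\Sigma\|^2\operatorname{tr}(Q^2)$. So the sum in \eqref{eq:Q} has variance at most $Ch^2(b-a)$. By Gaussian hypercontractivity, for every $q$ its modulus exceeds $h^{1-\gamma}(b-a)^{1/2}$ with probability at most $C_qh^{\gamma q}$. A union bound over the at most $h^{-2}$ pairs $(a,b)$, followed by the Borel--Cantelli lemma, proves \eqref{eq:Q} with a random $M$. The H\"older bound follows from (b).

\medskip
(d) Let $t+h\le1$, and let $f$ be a step function on $[0,t]$. The Brownian summand gives $\Var\int f\,dX\ge\nu_1^2\|f\|_{L^2}^2$. The Brownian increment over $[t,t+h]$ is independent of $\int f\,dX$. For $H\ge3/4$, the covariance density $H(2H-1)|v-u|^{2H-2}$ is at most $|v-u|^{-1/2}$. Therefore
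\[
\Big|\E\Big[X_{t,t+h}\int f\,dX\Big]\Big|\le Ch\int_0^t\frac{|f(u)|}{\sqrt{t+h-u}}\,du\le Ch\sqrt{\log(1/h)}\,\|f\|_{L^2}.
\]
The conditional expectation $\E[X_{t,t+h}\mid\F_t]$ is the orthogonal projection of $X_{t,t+h}$ onto the closure of the variables $\int f\,dX$. Its $L^2$ norm is thus at most $Ch\sqrt{\log(1/h)}$. Since also $\E X_{t,t+h}^2\le Ch$, summing over the grid proves (d). \qed

\begin{thebibliography}{99}

\bibitem{ABPST} B. Acciaio, M. Beiglb\"ock, F. Penkner, W. Schachermayer and J. Temme. A trajectorial interpretation of Doob's martingale inequalities. \emph{Ann. Appl. Probab.} 23 (2013), 1494--1505.

\bibitem{Aida} S. Aida. Rough differential equations containing path-dependent bounded variation terms. \emph{J. Theoret. Probab.} 37 (2024).

\bibitem{Ananova} A. Ananova. Rough differential equations with path-dependent coefficients. \emph{Ann. H. Lebesgue} 6 (2023), 1--29. arXiv:2001.10688.

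\bibitem{AC17} A. Ananova and R. Cont. Pathwise integration with respect to paths of finite quadratic variation. \emph{J. Math. Pures Appl.} 107 (2017), 737--757.

\bibitem{AC26} A. Ananova and R. Cont. Functional representation and functional calculus for controlled paths. arXiv:2609.06228.

\bibitem{Bailleul} I. Bailleul. Flows driven by Banach space-valued rough paths. In \emph{S\'eminaire de Probabilit\'es XLVI}, Springer, 2014, 195--205.

\bibitem{Barlow} M. T. Barlow. One-dimensional stochastic differential equations with no strong solution. \emph{J. London Math. Soc.} 26 (1982), 335--347.

\bibitem{Cheridito} P. Cheridito. Mixed fractional Brownian motion. \emph{Bernoulli} 7 (2001), 913--934.

\bibitem{CF} R. Cont and D.-A. Fourni\'e. Change of variable formulas for non-anticipative functionals on path space. \emph{J. Funct. Anal.} 259 (2010), 1043--1072.

\bibitem{Davie} A. M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express} (2008). arXiv:0710.0772.

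\bibitem{DGHT} A. Deya, M. Gubinelli, M. Hofmanov\'a and S. Tindel. One-dimensional reflected rough differential equations. \emph{Stochastic Process. Appl.} 129 (2019), 3261--3281.

\bibitem{Doss} H. Doss. Liens entre \'equations diff\'erentielles stochastiques et ordinaires. \emph{Ann. Inst. H. Poincar\'e B} 13 (1977), 99--125.

\bibitem{Dupire} B. Dupire. Functional It\^o calculus. \emph{Quant. Finance} 19 (2019), 721--729.

\bibitem{FH} P. K. Friz and M. Hairer. \emph{A Course on Rough Paths}. Second edition, Springer, 2020.

\bibitem{GL} X. Gao and N. Li. Path-dependent rough differential equations in the full step-two range. arXiv:2610.30931.

\bibitem{Gassiat} P. Gassiat. Non-uniqueness for reflected rough differential equations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 57 (2021). arXiv:2001.11914.

\bibitem{HP} M. Hairer and N. S. Pillai. Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths. \emph{Ann. Probab.} 41 (2013), 2544--2598.

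\bibitem{HR} E. Hess-Childs and K. Rowan. Sharp pathwise nonuniqueness for additive SDEs. arXiv:2604.23883.

\bibitem{KNP} A. P. Kwossek, A. Neuenkirch and D. J. Pr\"omel. Functional differential equations driven by c\`adl\`ag rough paths. arXiv:2403.17573.

\bibitem{Lyons} T. Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoam.} 14 (1998), 215--310.

\bibitem{NNT} A. Neuenkirch, I. Nourdin and S. Tindel. Delay equations driven by rough paths. \emph{Electron. J. Probab.} 13 (2008), 2031--2068.

\bibitem{Protter} P. Protter. \emph{Stochastic Integration and Differential Equations}. Second edition, Springer, 2004.

\bibitem{RS} M.-K. von Renesse and M. Scheutzow. Existence and uniqueness of solutions of stochastic functional differential equations. \emph{Random Oper. Stoch. Equ.} 18 (2010). arXiv:0812.1726.

\bibitem{Rogers} L. C. G. Rogers. Arbitrage with fractional Brownian motion. \emph{Math. Finance} 7 (1997), 95--105.

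\bibitem{Sussmann} H. J. Sussmann. On the gap between deterministic and stochastic ordinary differential equations. \emph{Ann. Probab.} 6 (1978), 19--41.

\bibitem{Tsirelson} B. S. Tsirelson. An example of a stochastic differential equation having no strong solution. \emph{Theory Probab. Appl.} 20 (1975), 416--418.

\bibitem{Vovk} V. Vovk. Continuous-time trading and the emergence of volatility. \emph{Electron. Commun. Probab.} 13 (2008), 319--324.

\bibitem{Young} L. C. Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67 (1936), 251--282.

\end{thebibliography}

\end{document}
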